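\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\def\D{\Delta}
\def\bd{\partial\Delta}
\def\tsp{{\,}^t\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Straightening the stationary discs of a perturbed hyperquadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blanc-Centi's parametrization of the stationary discs glued to a $\CC^3$-small perturbation of a non-degenerate hyperquadric. An explicit transformation of the space of holomorphic discs, close to the identity, carries these discs exactly onto the stationary discs of the hyperquadric. No linearized boundary problem has to be solved, and no partial index has to be computed.
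\end{abstract}

\maketitle

Among the holomorphic discs with boundary in a real hypersurface, the stationary ones form a family that is preserved by biholomorphisms. L. Lempert \cite{L} introduced them as the Kobayashi geodesics of strongly convex domains and built from them a circular model of such domains. A. Tumanov \cite{T1} extended the theory to higher codimension, where A. Sukhov and A. Tumanov \cite{ST} obtained a similar model for deformations of $S^3\times S^3$. For Levi forms of arbitrary signature, L. Blanc-Centi \cite{BC} described the stationary discs of the hypersurfaces close to a hyperquadric $Q=\{r=0\}$, where
$$r(z)=\Re z_0-q(z_\alpha),\qquad q(z_\alpha)=\tsp\bar z_\alpha Az_\alpha,\qquad z=(z_0,z_\alpha)\in\C\times\C^n,$$
and $A$ is an invertible hermitian matrix.

Our purpose is to give an elementary proof of her theorem. Fix $0<\gamma<1$, and let $\A$ be the Banach space of holomorphic discs in $\C^{n+1}$ with boundary values of class $\CC^\gamma$.

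\begin{theorem}\label{main}
Let $h^0$ be a stationary disc glued to $Q$ whose center $h^0(0)=p=(p_0,0,\dots,0)$ is not in $Q$, and let $\B$ be an open ball containing $h^0(\bar\D)$. There are open neighborhoods $V$ of $r$ in $\CC^3(\bar\B,\R)$, $W$ of $h^0$ in $\A$ and $U$ of a point $t^0$ in $\R^{4n+3}$, and a $\CC^1$ map $\HH:V\times U\to\A$ with $\HH(r,t^0)=h^0$, such that for every $\rho\in V$:
\begin{enumerate}
\item[(i)] The map $\HH(\rho,\cdot)$ is an embedding. Its image consists of non-constant stationary discs glued to $M_\rho=\{z\in\B:\rho(z)=0\}$, and contains every stationary disc $h\in W$ glued to $M_\rho$.
\item[(ii)] The stationary discs $h\in W$ glued to $M_\rho$ and centered at $p$ form a non-empty $\CC^1$ manifold of dimension $2n+1$. On it, $h\mapsto h(1)$ is a diffeomorphism onto an open subset of $M_\rho$, and $h\mapsto h'(0)$ is a diffeomorphism onto a real hypersurface of $\C^{n+1}$.
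\end{enumerate}
\end{theorem}

The proof in \cite{BC} lifts the discs to the projectivized conormal bundle and applies a theorem of J. Globevnik \cite{G}. This requires the Birkhoff factorization of a matrix loop of size $2n+1$, a bound on its partial indices, and the value of its Maslov index. The constructions in \cite{BB,BBM}, on which the recent paper \cite{BM} relies, also go through these indices. Two other approaches are closer to ours. A. Tumanov \cite{T1} constructs small stationary discs of $\CC^4$ strictly pseudoconvex manifolds from a description of their lifts. For hypersurfaces of finite type in $\C^2$, F. Bertrand and G. Della Sala \cite{BD} use the Szeg\H{o} projection to write a system for the disc and its multiplier; they then prove that its linearization is onto and determine the dimension of the kernel.

We shall not analyse any such system. Instead we write down a map $T_\rho$ on discs, formula (\ref{T}) below, with two properties: $T_r$ is the identity, and
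$$h\ \text{is stationary for}\ M_\rho\quad\Longleftrightarrow\quad T_\rho h\ \text{is stationary for}\ Q.$$
Such a map exists because stationarity is a condition on the positive Fourier coefficients of a single $\C^n$-valued function $G_\rho\circ h$, and the condition is the same for all $\rho$. The discs of $M_\rho$ are thus the images of those of $Q$ under $T_\rho^{-1}$. To our knowledge this reduction is new. The only tools are the argument principle, Privalov's theorem, and the inverse and implicit function theorems.

Section 1 contains the definitions and the Fourier criterion, and Section 2 the proof of Theorem \ref{main}. Section 3 is a complement, showing that closeness to $h^0$ may be measured in the uniform norm. A standard lemma on composition in H\"older spaces is proved in the Appendix.

\section{Preliminaries}

A {\em holomorphic disc} is a map $h=(h_0,h_\alpha):\bar\D\to\C\times\C^n$, continuous on the closed unit disc and holomorphic inside. It is {\em glued} to a set $M$ when $h(\bd)\subset M$. Compositions such as $\rho\circ h$ are always taken on $\bd$. We identify $\partial\rho$ with the vector $(\rho_{z_0},\rho_{z_\alpha})$ of complex partial derivatives, and we use the definition of \cite{BC} in its coordinate form.

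\begin{definition}
A holomorphic disc $h$ glued to $M_\rho$ is {\em stationary} if, for some continuous $c:\bd\to\R\setminus\{0\}$, the map $\zeta c\,(\partial\rho\circ h)$ extends holomorphically to $\D$.
\end{definition}

We write $\hat u_k$ for the Fourier coefficients of a function $u$ on $\bd$. A continuous $u$ extends holomorphically if and only if $\hat u_k=0$ for all $k<0$. Set
$$Pu=\sum_{k\ge0}\hat u_k\zeta^k,\qquad Su=2Pu-\hat u_0 .$$
Privalov's theorem states that $P$, and hence $S$, is bounded on the Banach algebra $\CC^\gamma=\CC^\gamma(\bd)$; see \cite[\S6.1]{BER}. For real $u\in\CC^\gamma$, the function $Su$ is the unique holomorphic function with real part $u$ on $\bd$ and $\Im Su(0)=0$.

Let $\A_\B$ be the open set of discs $h\in\A$ with $h(\bd)\subset\B$. The next lemma is classical (compare \cite[Lemma 5.1]{HT} and \cite[Lemma 11.2]{G}) and is proved in the Appendix.

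\begin{lemma}\label{comp}
The map $(f,h)\mapsto f\circ h$ is of class $\CC^1$ from $\CC^2(\bar\B)\times\A_\B$ to $\CC^\gamma$.
\end{lemma}

Let $\mathcal R$ be the open set of those $\rho\in\CC^3(\bar\B,\R)$ for which $\Re\rho_{z_0}>0$ on $\bar\B$. For $\rho\in\mathcal R$, define $G_\rho\in\CC^2(\bar\B,\C^n)$ by
\begin{equation}\label{G}
G_\rho=-\tfrac12A^{-1}\,\overline{\rho_{z_\alpha}/\rho_{z_0}},\qquad\text{so that}\qquad
\partial\rho=\rho_{z_0}\cdot\big(1,-2\,\overline{AG_\rho}\big).
\end{equation}
Since $\partial r=(\frac12,-\overline{Az_\alpha})$, we have $r\in\mathcal R$ for every ball $\B$, and
$$G_r(z)=z_\alpha .$$

The following criterion is a hypersurface version of Tumanov's description of lifts (\cite{T1}; see also \cite[Proposition 3.2]{T2}). The exponential factor in its proof is the usual one, found also in \cite{L,BC}.

\begin{lemma}\label{crit}
Let $\rho\in\mathcal R$, let $h$ be a holomorphic disc glued to $M_\rho$, and put $g=G_\rho\circ h$. If $h$ is stationary, then
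\begin{equation}\label{geo}
\text{there is $a\in\D$ such that}\quad\hat g_{k+1}=a\,\hat g_k\quad\text{for all }k\ge1 .
\end{equation}
Conversely, if $h\in\A$ and (\ref{geo}) holds, then $h$ is stationary.
\end{lemma}

\begin{proof}
The coefficient of $\zeta^{-k}$ in $(\zeta-\bar a)\bar g$ is the conjugate of $\hat g_{k+1}-a\hat g_k$. So (\ref{geo}) says that $(\zeta-\bar a)\bar g$ extends holomorphically for some $a\in\D$.

Let $h$ be stationary, with multiplier $c$. Since $c$ has constant sign and $\Re\rho_{z_0}>0$, the function $\zeta c\,(\rho_{z_0}\circ h)$ has winding number $1$. By the argument principle, its holomorphic extension is $(\zeta-\bar a)F$, where $a\in\D$ and $F$ has no zero in $\bar\D$. Dividing $\zeta c\,(\partial\rho\circ h)$ by $F$ and using (\ref{G}), we see that $(\zeta-\bar a)(1,-2\overline{Ag})$ extends holomorphically. As $A$ is invertible, (\ref{geo}) follows.

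For the converse, note that $\theta=\arg(\rho_{z_0}\circ h)\in(-\frac\pi2,\frac\pi2)$ belongs to $\CC^\gamma$. The holomorphic function $E=\exp(iS\theta)$ has argument $\theta$ on $\bd$, so $c=|1-a\zeta|^2E/(\rho_{z_0}\circ h)$ is positive there. By (\ref{G}),
$$\zeta c\,(\partial\rho\circ h)=E\,(1-a\zeta)\,(\zeta-\bar a)\big(1,-2\overline{Ag}\big),$$
which extends holomorphically.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Stationary discs glued to $Q$}
The list of model discs found in \cite{BC} can be read off from Lemma \ref{crit}. For $t=(y,v,w,a)$ in the open subset $\R\times\C^n\times(\C^n\setminus\{0\})\times\D$ of $\R^{4n+3}$, let $\Phi(t)\in\A$ be the disc
\begin{equation}\label{model}
h_\alpha=v+\frac{\zeta}{1-a\zeta}\,w,\qquad h_0=iy+S(q\circ h_\alpha).
\end{equation}

\begin{prop}\label{quadric}
The discs $\Phi(t)$ are precisely the non-constant stationary discs glued to $Q$. The map $\Phi$ is smooth and has a smooth left inverse $\Lambda$, defined on the open set $\{h\in\A: h_\alpha'(0)\neq0\}$.
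\end{prop}

\begin{proof}
For $\rho=r$ we have $g=h_\alpha$, so (\ref{geo}) is the first equation in (\ref{model}), with $w=0$ allowed. The second equation says that $h$ is glued to $Q$. The disc is constant exactly when $w=0$. The map $\Phi$ is smooth because products and inversion are smooth in $\CC^\gamma$ and $S$ is bounded. Since $h''_\alpha(0)=2aw$, we may take
\[\Lambda(h)=\Big(\Im h_0(0),\ h_\alpha(0),\ h'_\alpha(0),\ \frac{\tsp\,\overline{h'_\alpha(0)}\,h''_\alpha(0)}{2|h'_\alpha(0)|^2}\Big).\qedhere\]
\end{proof}

The disc $h^0$ is not constant, since $p\notin Q$. Hence $h^0=\Phi(t^0)$ for a unique $t^0$.

\subsection{Stationary discs glued to a perturbation of $Q$}
In Bishop's method \cite{Bi}, a disc glued to $M_\rho$ is recovered from $h_\alpha$ and $\Im h_0(0)$. Lemma \ref{crit} suggests using $P(G_\rho\circ h)$ in place of $h_\alpha$. For $(\rho,h)\in\mathcal R\times\A_\B$, we define $T_\rho h=\tilde h\in\A$ by
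\begin{equation}\label{T}
\tilde h_\alpha=P(G_\rho\circ h),\qquad
\tilde h_0=i\Im h_0(0)+S\big(\rho\circ h+q\circ\tilde h_\alpha\big).
\end{equation}

\begin{prop}\label{straight}
The map $(\rho,h)\mapsto T_\rho h$ is of class $\CC^1$, and $T_rh=h$. Moreover, $h$ is a stationary disc glued to $M_\rho$ if and only if $T_\rho h$ is a stationary disc glued to $Q$.
\end{prop}

\begin{proof}
The map $\rho\mapsto G_\rho$ is smooth, since $\CC^2(\bar\B)$ is a Banach algebra. By Lemma \ref{comp}, $G_\rho\circ h$ and $\rho\circ h$ are $\CC^1$ functions of $(\rho,h)$. The other operations in (\ref{T}) are bounded and real linear or quadratic.

If $\rho=r$, then $\tilde h_\alpha=Ph_\alpha=h_\alpha$, and therefore $\tilde h_0=i\Im h_0(0)+S(\Re h_0)=h_0$.

For any $\rho$, the real part of the second equation in (\ref{T}) reads
$$r\circ\tilde h=\rho\circ h .$$
So $h$ is glued to $M_\rho$ if and only if $\tilde h$ is glued to $Q$. By the first equation, $G_r\circ\tilde h=\tilde h_\alpha$ and $G_\rho\circ h$ have the same Fourier coefficients of positive index. Thus (\ref{geo}) holds for both or for neither, and Lemma \ref{crit} gives the equivalence.
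\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Put $\Psi(\rho,h)=(\rho,T_\rho h)$. Since $T_r$ is the identity, the differential of $\Psi$ at $(r,h^0)$ has the form $(\dot\rho,\dot h)\mapsto(\dot\rho,\dot h+L\dot\rho)$, which is invertible whatever $L$ is. Hence $\Psi$ restricts to a $\CC^1$ diffeomorphism $\mathcal O\to\mathcal O'$ between open neighborhoods of $(r,h^0)$. We take them so small that $h'_\alpha(0)\ne0$ on both. Choose $V$ and $U$ with $V\times\Phi(U)\subset\mathcal O'$, and define $\HH$ by
$$\big(\rho,\HH(\rho,t)\big)=\Psi^{-1}\big(\rho,\Phi(t)\big).$$
Then $\HH$ is of class $\CC^1$ and $\HH(r,\cdot)=\Phi$. The discs $\HH(\rho,t)$ are non-constant, and they are stationary by Propositions \ref{quadric} and \ref{straight}. The map $\HH(\rho,\cdot)$ is an embedding, because it has the $\CC^1$ left inverse $\Lambda\circ T_\rho$.

By continuity we may shrink $V$ and choose $W$ so that $V\times W\subset\mathcal O$ and $\Lambda(T_\rho h)\in U$ on $V\times W$. If $h\in W$ is a stationary disc glued to $M_\rho$, the same propositions give $T_\rho h=\Phi(t)$ with $t=\Lambda(T_\rho h)\in U$. Hence $h=\HH(\rho,t)$.
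\end{proof}

\begin{remark}\label{shrink}
The last paragraph shows that (i) remains true for any smaller neighborhood $U$ of $t^0$, once $V$ and $W$ are small enough.
\end{remark}

\begin{remark}
So far we have only used that $h^0$ is non-constant. Also, it suffices that $\rho$ be defined on a fixed neighborhood of $h^0(\bd)$: replace it by $r+\chi\cdot(\rho-r)$, with a cut-off function $\chi$ equal to $1$ near $h^0(\bd)$.
\end{remark}

\subsection{Discs centered at $p$}
What remains is finite dimensional. We first treat $Q$.

\begin{prop}\label{center}
The map $t\mapsto\Phi(t)(0)$ is a submersion into $\C^{n+1}$. For the discs $h=\Phi(t)$ centered at $p$, the parameter $t$ is a smooth function of $h'(0)$, and also a smooth function of $h(1)$.
\end{prop}

\begin{proof}
Averaging $q\circ h_\alpha$ over $\bd$ gives
$$\Phi(t)(0)=\Big(q(v)+\frac{q(w)}{1-|a|^2}+iy,\ v\Big).$$
This is a submersion, because $y$ and $v$ are free and $dq_w\ne0$ for $w\neq0$.

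Put $x=\Re p_0$, which is not zero since $p\notin Q$. The center is $p$ exactly when $y=\Im p_0$, $v=0$ and $q(w)=x(1-|a|^2)$. In that case $q\circ h_\alpha=x\Re\frac{1+a\zeta}{1-a\zeta}$ on $\bd$, whence
$$h(\zeta)=p+\frac{\zeta}{1-a\zeta}\,(2xa,\,w).$$
Thus $h'(0)=(2xa,w)$ determines $(a,w)$ linearly. For $z=h(1)$ we get $z_0+\bar p_0=2x/(1-a)\neq0$ and, as in \cite{BC},
\[a=\frac{z_0-p_0}{z_0+\bar p_0},\qquad w=(1-a)z_\alpha .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By Proposition \ref{center}, the implicit function theorem applies at $(r,t^0)$ to the equation $\HH(\rho,t)(0)=p$. Its solutions near that point form a $\CC^1$ graph $t=\tau(\rho,s)$, where $s$ consists of $2n+1$ of the real coordinates of $t-t^0$. Write $h_{\rho,s}=\HH(\rho,\tau(\rho,s))$, and let $e_\rho(s)$ stand for either $h_{\rho,s}(1)$ or $h'_{\rho,s}(0)$. It is a $\CC^1$ function of $(\rho,s)$.

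By Proposition \ref{center} again, $e_r$ has a smooth left inverse. So its differential $D$ at $s=0$ is injective, say $|D\sigma|\ge2m|\sigma|$ with $m>0$. For $\rho$ near $r$ and $s$ in a small open ball $\Sigma$ about $0$, the differential of $e_\rho$ is within $m$ of $D$. Therefore
$$|e_\rho(s)-e_\rho(s')|\ge m|s-s'|\qquad(s,s'\in\Sigma),$$
and $e_\rho$ embeds $\Sigma$ as a real hypersurface of $\C^{n+1}$. When $e_\rho(s)=h_{\rho,s}(1)$, this hypersurface lies in $M_\rho$, hence is open in $M_\rho$.

Finally, by Remark \ref{shrink} we can shrink $U$, $W$ and $V$ so that every stationary disc $h\in W$ glued to $M_\rho$ and centered at $p$ is an $h_{\rho,s}$ with $s\in\Sigma$. Shrinking $V$ once more gives $h_{\rho,0}\in W$. The discs in (ii) are then parametrized by the non-empty open set $\{s\in\Sigma:h_{\rho,s}\in W\}$.
\end{proof}

\section{Uniqueness among continuous discs}

A stationary disc is a priori only continuous on $\bar\D$. In \cite{BC}, its H\"older continuity comes from the regularity theory of discs glued to totally real manifolds. Near $h^0$ we can do without that theory too, and replace $W$ by a uniform neighborhood.

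\begin{theorem}\label{unif}
In Theorem \ref{main}, after shrinking $V$, there is $\delta>0$ with the following property. If $\rho\in V$ and $h$ is a stationary disc glued to $M_\rho$ with $\max_{\bar\D}|h-h^0|<\delta$, then $h\in W$.
\end{theorem}

\begin{proof}
Put $g=G_\rho\circ h$ and $t=(\Im h_0(0),\hat g_0,\hat g_1,a)$, with $a$ as in (\ref{geo}). If $V$ and $\delta$ are small, $g$ is uniformly close to $h^0_\alpha$. Then $\hat g_1$ stays away from $0$, and $\hat g_2=a\hat g_1$ shows that $t$ is close to $t^0$. We may thus assume that $t\in U$ and $f=\HH(\rho,t)\in W$. From (\ref{geo}) and $T_\rho f=\Phi(t)$ we obtain
$$P(G_\rho\circ h)=P(G_\rho\circ f),\qquad \Im h_0(0)=\Im f_0(0).$$

We show that $d=h-f$ vanishes. Let $\varepsilon$ be a Lipschitz constant on $\B$ for both $\rho-r$ and $R=G_r-G_\rho$. Let $K$ be one for $q$ on the projection of $\B$ to $\C^n$. Norms are taken in $L^2(\bd)$, where $P$ has norm $1$. Since $d_\alpha=P(R\circ h-R\circ f)$ and $\rho\circ h=\rho\circ f=0$, we have
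$$\|d_\alpha\|\le\varepsilon\|d\|,\qquad \|\Re d_0\|\le K\|d_\alpha\|+\varepsilon\|d\| .$$
The mean of $d_0^2$ is $d_0(0)^2\geq0$, so $\|\Im d_0\|\le\|\Re d_0\|$. Adding up, $\|d\|\le(2K+3)\varepsilon\|d\|$. For $V$ small we can take $(2K+3)\varepsilon<1$, and then $h=f\in W$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{comp}}

Write $N(f,h)=f\circ h$, and suppose first that $f\in\CC^1(\bar\B)$. For $\zeta\ne\eta$ in $\bd$,
$$\frac{f(h(\zeta))-f(h(\eta))}{|\zeta-\eta|^\gamma}
=\Big(\int_0^1df_{sh(\zeta)+(1-s)h(\eta)}\,ds\Big)\frac{h(\zeta)-h(\eta)}{|\zeta-\eta|^\gamma}.$$
Both factors on the right are bounded functions of $(\zeta,\eta)$. They depend continuously on $(f,h)$ in the supremum norm, the first one because $df$ is uniformly continuous. Hence $N:\CC^1(\bar\B)\times\A_\B\to\CC^\gamma$ is continuous, and $\|f\circ h\|_{\CC^\gamma}\le C\|f\|_{\CC^1}(1+\|h\|_{\CC^\gamma})$.

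Now let $f\in\CC^2(\bar\B)$ and $h,h+u\in\A_\B$. Then
$$f\circ(h+u)-f\circ h=\Big(\int_0^1(df)\circ(h+su)\,ds\Big)u .$$
Apply the previous paragraph to the first derivatives of $f$, and recall that $\CC^\gamma$ is a Banach algebra. We find that $N$ has the partial differential $u\mapsto(df\circ h)u$ with respect to $h$, and that this operator is norm continuous in $(f,h)$. We also find
$$\|f\circ(h+u)-f\circ h\|_{\CC^\gamma}\le C_h\|f\|_{\CC^2}\|u\|_{\CC^\gamma}\qquad\text{for }\|u\|_{\CC^\gamma}\le1.$$
So the partial differential with respect to $f$, which is the linear map $N(\cdot,h)$, is norm continuous as well. Therefore $N$ is of class $\CC^1$.\qed

\end{document}
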